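# A 4/3-Approximation for Fault-Tolerant Matroid Bases

Claude

*Autonomous unpublished manuscript*

## Abstract

A spanning set of a matroid is fault-tolerant if it still spans after any one of its elements is deleted. Finding a smallest such set generalizes the 2-Edge-Connected Spanning Subgraph problem. It is APX-hard, and to our knowledge the best approximation factor known for general matroids is 2. We give a deterministic 4/3-approximation that uses only an independence oracle.

The same factor holds when only some elements can fail and only some have to remain spanned. This improves Krysta's factor 3/2 from 2001 for networks with edge-connectivity requirements in {1,2}. It also improves the factors 7/4 and 2 for robust assignment with vulnerable nodes. Our algorithm is a local search that re-attaches short series classes at positions computed by matroid intersection.

## 1 Introduction

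A spanning tree, a basis of a vector space, and a minimal set of machines for a list of jobs all stop working when one element is lost. It is natural to ask how few elements suffice to survive such a loss. We study this question in the following form.

An instance of *Robust Spanning Set* (RSS) consists of a matroid $M$ of rank $\rho$, a spanning set $E$ of available elements, a set $U\subseteq E$ of *vulnerable* elements, and a set $T$ of elements of $M$ called *demands*. A set $S\subseteq E$ is *feasible* if it spans $M$ and $T\subseteq \mathrm{cl}(S-e)$ for every $e\in U$. We assume that $E$ is feasible, and we seek a feasible set of minimum size $\mathrm{opt}$.

The case $T=U=E$ is the 1-Fault-Tolerant Basis problem of Bentert, Fomin, Golovach and Morelle [4]. On graphic matroids it is the 2-Edge-Connected Spanning Subgraph problem (2-ECSS), which is APX-hard [8]. A solution with at most $2\rho$ elements is easy to find [4, 16], and we know of no better factor for general matroids. For 2-ECSS, the factor 3/2 of Khuller and Vishkin [12] was improved to 17/12 [6] and then to 4/3 [9, 18]. These improvements use 2-edge-covers, or ear decompositions computed by matching in the graph, and so they depend on having vertices. We show that 4/3 is attainable in every matroid.

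**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given an independence oracle for $M$, computes a feasible set $S$ for RSS with*
$$|S|\le \tfrac23(\rho+\mathrm{opt})\le\tfrac43\,\mathrm{opt}.$$

**Corollary 2.** *Each of the following unweighted problems has a deterministic polynomial-time 4/3-approximation.*

1. *1-Fault-Tolerant Basis, also when only a given set of elements can fail.*
2. *Finding a connected spanning subgraph in which given pairs of vertices are 2-edge-connected.*
3. *Choosing machines so that all jobs can be matched even after one vulnerable machine fails.*
4. *Finding a redundantly rigid spanning subgraph in the plane.*

*Proof.* For (1), (3) and (4) let $T=E$. In (3) use the transversal matroid on the machines. In (4) use $U=E$ and the generic rigidity matroid, whose independence can be tested in polynomial time [11]. For (2), add one unavailable demand edge per pair, take the graphic matroid, and let $U=E$. ∎

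For (2), the best previous factor known to us is Krysta's 3/2 [13]. For (3), Adjiashvili, Bindewald and Michaels [1] obtained 7/4 when all machines are vulnerable, and 2 in general. Section 2 gives the algorithm and its analysis, with the longer proofs deferred to the appendices.

### 1.1 Related Work

For 2-ECSS itself, factors below 4/3 are known, including 5/4 [5] and $59/48+\varepsilon$ [10]. We do not improve on these, and we leave open whether 4/3 can be beaten in all matroids.

Fault-tolerant bases have been studied mainly through parameterized algorithms [4, 14]. The weighted problem falls under bulk-robust optimization, which gives a logarithmic approximation [3]. It is as hard to approximate as Set Cover already on transversal matroids [1, 2]. Szegedy and Szegedy [19] extended the theory of odd ear decompositions to matroids representable in characteristic 2. Our algorithm needs no representation.

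Two ideas below have earlier counterparts. Using matroid intersection both to attach short ears and to bound the optimum is due to Sebő and Vygen [18]. Our cells play a role similar to that of Edmonds' blossoms [7]. Apart from basic matroid theory [15], we use only that maximum common independent sets of two matroids, and minimal minimizers of submodular functions, can be found in polynomial time with oracle access [17].

## 2 Overview of Our Approach

Write $r$ for the rank function and $\nu(X)=|X|-r(X)$. Deleting a series class from $S$ lowers $\nu(S)$ by one. If all series classes had at least four elements, we would therefore get $\nu(S)\le |S|/4$, that is, $|S|\le 4\rho/3$. The obstacles are dense parts of $S$ made of short classes, such as a $K_{2,m}$ in a graph. We call these parts crowded.

A short class can be re-attached by exchanging one of its elements, and the candidates for the exchange form a cut. At a local optimum these cuts overlap only in a restricted way, and we group overlapping cuts into disjoint cells. Matroid intersection gives a target position for every cell, together with a lower bound on $\mathrm{opt}$. We move a cell toward its target as long as it meets the crowded part. When no move is left, the lower bound pays for the crowded part.

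### 2.1 Classes, Cuts and Crowded Sets

We may assume that $E$ has no loops. For $D\subseteq E$ let $K_D=(M|E)/(E\setminus D)$, with rank function $r_D$ and nullity $\nu_D$, and let $k(D)=r_D(D)$. A *cut* is a set $E\setminus\mathrm{cl}(X)$ with $X\subseteq E$. Unions of cuts are cuts.

For $S\subseteq E$ let $N_S$ be the dual of $M|S$. Its rank function is $r^*_S(Z)=\nu(S)-\nu(S\setminus Z)$, and $N_{S\setminus Z}=N_S/Z$. The *coloops* of $S$ are the loops of $N_S$. The *classes* of $S$ are the parallel classes of non-loops of $N_S$, that is, the series classes of $M|S$. Every circuit in $S$ is a union of classes. A *line* of $S$ is the union of the classes in a rank-2 flat of $N_S$.

For spanning $S$, the *cut of* $Z\subseteq S$ is
$$D_S(Z)=E\setminus\mathrm{cl}(S\setminus Z).$$
Adding an element $g\in E\setminus S$ divides each class of $S$ into *parts*, which are classes of $S+g$. We say that $g$ *splits* a subset of a class if that subset meets several parts. It *isolates* $y$ if $\{y\}$ is a part.

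**Fact 3.** *Let $S$ be spanning, and let $C$ be a subset of a class with $|C|\ge2$.*

- *(a) $D=D_S(C)$ is the unique cut with $S\cap D=C$ and $k(D)=|C|-1$. The set $C$ is a spanning circuit of $K_D$.*
- *(b) An element $g\in E\setminus S$ splits $C$ if and only if $g\in D_S(C)$.*
- *(c) For distinct classes $P,Q$ we have $D_S(P\cup Q)=D_S(P)\cup D_S(Q)$.*
- *(d) If $S$ is feasible, so is each spanning $S'\subseteq S$ whose coloops are all coloops of $S$.*

*Proof.* Parts (a) and (b) follow from $r(S\setminus C)=\rho-|C|+1$. For (c), the sets $S\setminus P$ and $S\setminus Q$ form a modular pair. For (d), either $S'-e$ spans, or $e$ is a coloop of both sets and $\mathrm{cl}(S'-e)=\mathrm{cl}(S-e)$. ∎

A cut $D$ is *exposed* if $T\not\subseteq\mathrm{cl}(E\setminus(D\cap U))$. A cut containing an exposed cut is exposed.

**Lemma 4 (Lower Bound).** *Let $D_1,\dots,D_m$ be disjoint exposed cuts. Let $I$ be a largest independent subset of their union with $|I\cap D_i|\le k(D_i)+1$ for all $i$. Then at most $\mathrm{opt}-\rho$ of these inequalities are strict.*

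*Proof.* Let $O$ be optimal and $D=D_i$. The set $B=O\cap D$ spans $K_D$. Suppose that it is a basis of $K_D$. Then $T\subseteq\mathrm{cl}((E\setminus D)\cup(B-e))$ for all $e\in B\cap U$. These flats intersect in $\mathrm{cl}((E\setminus D)\cup(B\setminus U))$, which contradicts $D$ being exposed.

So we can pick $k(D_i)+1$ elements of $O$ in each $D_i$. Deleting at most $\nu(O)=\mathrm{opt}-\rho$ of them leaves an independent set. ∎

For $Z\subseteq D$ define the supermodular function
$$\mathrm{val}_D(Z)=3|Z|-4r_D(Z)=4\nu_D(Z)-|Z|.$$
A set $B\subseteq D$ is *crowded in $D$* if
$$4\bigl(r_D(B)-r_D(B\setminus C)\bigr)<3|C|\qquad\text{for all nonempty }C\subseteq B.$$
It is *thin in $D$* if this holds whenever $|C|\in\{1,4\}$. Equivalently, $K_D|B$ has no coloop and no series class with four or more elements. The *core* of $Z$ in $D$ is the minimal subset of $Z$ that maximizes $\mathrm{val}_D$. We omit $D$ when $D=E$. In this notation, Theorem 1 asks for $\mathrm{val}(S)\le 2(\mathrm{opt}-\rho)$.

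**Fact 5.**

- *(a) The core of $Z$ is crowded and contains every crowded subset of $Z$. A nonempty crowded set is thin and has positive value. Hence a set without nonempty thin subsets has value at most $0$.*
- *(b) If $D'\subseteq D$ and $B$ is crowded (thin) in $D$, then $B\cap D'$ is crowded (thin) in $D'$.*

*Proof.* Being crowded means having larger value than every proper subset, so (a) follows from supermodularity. For (b), contracting more elements cannot increase the rank lost by deleting $C$. ∎

### 2.2 Locally Optimal Solutions

A feasible set $S$ is *locally optimal* if no feasible $S'$ with $|S'\setminus S|\le2$ and $|S\setminus S'|\le3$ has fewer elements, or equally many elements and fewer coloops. The next three lemmas are proved in Appendix A.

**Lemma 6 (Swaps).** *Let $S$ be locally optimal. Then $S$ has no class of size one, and the following hold for each class $P$ with $|P|\le3$.*

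- *(a) The cut $D_S(P)$ is exposed.*
- *(b) Every $g\in D_S(P)\setminus S$ isolates some $y\in P$. For any such $y$, the set $S'=S-y+g$ is feasible, has the same coloops as $S$, and has no class of size one. The set $P'=P-y+g$ is a class of $S'$ with cut $D_S(P)$.*
- *(c) The classes of $S\setminus P$ are the sets $L\setminus P$ for lines $L\supseteq P$ of $S$. They are also the sets $L'\setminus P'$ for lines $L'\supseteq P'$ of $S'$.*
- *(d) Two elements of a class $C\ne P$ of $S$ share a class of $S'$ if and only if they share a class of $S+g$.*

We call the passage from $S$ to $S'$ a *swap at $P$*. A *theta* is a line with exactly three classes and at most seven elements. It is *linked* if the cuts of two of its classes intersect. For example, $K_{2,3}$ is a linked theta inside the dual Fano matroid.

**Lemma 7 (Thetas).** *Let $\Theta=P\cup Q\cup R$ be a theta of a locally optimal set $S$, and let $D=D_S(\Theta)$.*

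- *(a) We have $S\cap D=\Theta$, and the only subsets of $\Theta$ that can be thin in $D$ are $\emptyset$ and $\Theta$.*
- *(b) An element in two of $D_S(P),D_S(Q),D_S(R)$ lies in all three. If $\Theta$ is linked, then $D$ is the union of these three cuts.*

**Lemma 8 (Crowded Sets).** *Let $S$ be locally optimal, and let $A\subseteq S$ be crowded.*

- *(a) The set $A$ is a union of classes of size two or three. Every line that meets $A$ and has at least three classes is a theta contained in $A$.*
- *(b) Suppose that $P\subseteq A$ is a class and that $g\in D_S(P)\setminus S$ isolates an element of another class $Q$. Then $P$ and $Q$ lie in a linked theta contained in $A$, and $g$ lies in the cuts of all three of its classes.*

### 2.3 A Potential Function

Give each class $C$ the *weight* $\lfloor|C|/2\rfloor$. For a union $Z$ of classes of $S$, let $f_S(Z)$ be their total weight minus $2r_S^*(Z)$. The *surplus* $s(S)$ is the maximum of $f_S$. It is an integer between $0$ and $|S|/2$, and it can be computed by submodular minimization. Appendix B proves the following.

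**Lemma 9 (Surplus).** *Let $S$ be locally optimal, and let $S'$ arise by a swap at a class $P$ contained in a crowded subset of $S$. Then $s(S')\le s(S)$. If equality holds, the swap splits no class with six or more elements, and $P'$ lies in a thin subset of $S'$.*

Let $n_5(S)$ count the classes of size five. We order solutions lexicographically by
$$\Phi(S)=\bigl(|S|,\ \text{number of coloops of }S,\ s(S),\ n_5(S)\bigr).$$

**Lemma 10 (Phase).** *Given a feasible set $S_0$, one can compute in polynomial time a feasible set $S$ with $\Phi(S)<\Phi(S_0)$ or $\mathrm{val}(S)\le2(\mathrm{opt}-\rho)$.*

*Proof of Theorem 1.* Start from $E$ and apply Lemma 10 as long as $\Phi$ decreases. This happens $O(|E|^4)$ times. The last output satisfies $3|S|-4\rho\le2(\mathrm{opt}-\rho)$, and $\rho\le\mathrm{opt}$. ∎

### 2.4 Cells and Targets

Let $D$ be a cut and $Y\subseteq D$. A *unit* of $Y$ is a set $P$ with $|P|\ge2$, together with a cut $D'\subseteq D$, such that $Y\cap D'=P$ and $P$ is a spanning circuit of $K_{D'}$. A subset of $Y$ without coloops in $K_D$ leaves no coloop in $K_{D'}$, so it either contains $P$ or avoids it. The unit is *active* if every nonempty subset of $Y$ that is thin in $D$ contains it.

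For $J\subseteq E\setminus D$, the *excess* of $Z\subseteq D$ over $J$ is
$$\mathrm{ex}_J(Z)=r(Z\cup J)-r(J)-r_D(Z).$$
It is nonnegative and nondecreasing in $Z$.

**Definition (cell).** A *cell* is a cut $D$ together with a tree whose nodes, called *states*, are subsets of $D$, subject to three conditions.

- **(C1)** Each state is partitioned into units, at least one of which is active.
- **(C2)** Adjacent states have the form $Y$ and $Y-y+g$. Here $y$ lies in an active unit $P$ of $Y$, and $P-y+g$ is an active unit of $Y-y+g$ with the same cut.
- **(C3)** If $J\subseteq E\setminus D$ and $\mathrm{ex}_J(D)>0$, then the core in $D$ of some state is empty or has positive excess over $J$.

The simplest cell is the cut of one short class $P$, with a star whose center is $P$ and whose leaves are results of swaps at $P$. Larger cells arise only from linked thetas. The next two lemmas are proved in Appendix C.

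**Lemma 11.** *Every subset $Z$ of a state of a cell $D$ has $\mathrm{val}_D(Z)\le2$. A state has at most one nonempty subset that is crowded in $D$.*

**Lemma 12 (Targets).** *Given disjoint exposed cells, one can choose in polynomial time a* target *state in each, so that every crowded subset $A$ of the union of the targets has $\mathrm{val}(A)\le2(\mathrm{opt}-\rho)$.*

### 2.5 One Phase

A phase produces solutions $S_0,S_1,\dots$ and maintains a set $\Delta$ partitioned into cells. It also marks some classes as *frozen*. Initially $\Delta=\emptyset$ and nothing is frozen. Step $t$ has three items.

1. If $S_t$ is not locally optimal, return a set that shows this. If $s(S_t)<s(S_0)$, return $S_t$.
2. Let $A_t$ be the core of the set of non-frozen elements of $S_t$. Call a class *new* if it lies in $A_t$ and avoids $\Delta$. If there are new classes, add their cuts to $\Delta$, update the cells as in Appendix D, and recompute all targets.
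3. If $S_t\cap D$ is the target of $D$ for every cell $D$ that meets $A_t$, return $S_t$. Otherwise pick a cell that violates this, and obtain $S_{t+1}$ by moving its state one tree edge toward the target. If the move splits a class of size five that avoids $\Delta$, freeze the part of size three.

**Invariant.** The following hold in every step that gets past item 1.

- **(I1)** The cells are exposed and partition $\Delta$. For each cell $D$, the set $S_t\cap D$ is a state, called the *current* state.
- **(I2)** Each state of a cell $D$ is equal or adjacent to $S_\tau\cap D$ for some step $\tau$ so far in which $A_\tau$ meets $D$.
- **(I3)** Each class $C$ of $S_t$ lies in $\Delta$ or avoids it. In the second case, $C$ is a class of $S_0$ or one of the two parts of a split class of $S_0$ of size four or five. Moreover, $C$ then lies within a class of $S_\tau$ for all $\tau\le t$, and its cut $D(C):=D_{S_\tau}(C)$ does not depend on $\tau$.

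**Lemma 13.** *The cells can be updated in polynomial time so that the invariant holds and their trees have at most $|\Delta|$ nodes in total. Each move in item 3 is a swap at a class contained in $A_t$.*

Appendix D proves Lemma 13.

*Proof of Lemma 10.* Each update puts further elements of $S_0$ into $\Delta$. Between updates, each move reduces the total distance to the targets. So the phase has $O(|E|^2)$ steps.

By Lemmas 6 and 9, the moves preserve feasibility, size and coloops, and do not increase the surplus. Thus a return in item 1 decreases $\Phi$.

Suppose that $S=S_t$ is returned in item 3. If $n_5(S)<n_5(S_0)$, then $\Phi$ has decreased. Otherwise the number $p$ of frozen classes satisfies $p\le n_5(S_0)\le n_5(S)$. The frozen classes are still classes of $S$, by (I3). Let $X$ be $S$ without the frozen classes and the classes of size five. Then
$$\nu(S)\le\nu(X)+p+n_5(S),\qquad |S|=|X|+3p+5n_5(S).$$
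Since $A_t$ is a crowded subset of the union of the targets, Lemma 12 gives
$$\mathrm{val}(S)\le\mathrm{val}(X)+p-n_5(S)\le\mathrm{val}(A_t)\le2(\mathrm{opt}-\rho).\qquad∎$$

## A Structure of Locally Optimal Solutions

**Proof of Lemma 6.** Deleting a class of size one creates no coloop. By Fact 3(d), $S$ has no such class.

(b) The element $g$ splits $P$, and $|P|\le3$, so it isolates some $y$. Then $S'$ is feasible and has the same coloops as $S+g$. These are coloops of $S$, and by local optimality they are all the coloops of $S$. A class of size one in $S'$ could be deleted, again contradicting local optimality.

The set $S'\setminus P'=S\setminus P$ has nullity $\nu(S')-1$ and the same coloops as $S'$. Hence $P'$ is a class of $S'$, and it has the same cut as $P$.

(c) This follows from $N_{S\setminus P}=N_S/P=N_{S'}/P'$.

(d) Suppose that $c,c'\in C$ are not parallel in $N_{S+g}$ but are parallel in $N_{S'}=N_{S+g}/y$. Then they span $y$ in $N_{S+g}$. So $y$ is parallel to $c$ in $N_S=N_{S+g}/g$, which is false. The converse is clear.

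(a) Suppose that $D=D_S(P)$ is not exposed. Extend a basis of $D\setminus U$ in $K_D$ to a basis $B$ of $K_D$. The set $X=(S\setminus P)\cup B$ spans and has $|S|-1$ elements. Each of its coloops lies in $B$ or is a coloop of $S$.

For $e\in B\cap U$ we have $\mathrm{cl}(X-e)\supseteq\mathrm{cl}(E\setminus(D\cap U))\supseteq T$. For a coloop $c$ of $S$, the proof of (b) shows $D\subseteq\mathrm{cl}(S-c)$, so $\mathrm{cl}(X-c)=\mathrm{cl}(S-c)$. Thus $X$ is feasible, a contradiction. ∎

**Claim.** *Let $X$ be a locally optimal set, or the result of one swap in such a set. Suppose that $g$ isolates elements $p,q$ of distinct classes of $X$. Then $p,q,g$ are independent in $N_{X+g}$. Moreover, $N_{X+g}$ has a circuit $\{p,q,z\}$ with $z$ in a third class on the line of $X$ through $p$ and $q$.*

*Proof.* The elements $p,q$ are independent in $N_X=N_{X+g}/g$, and $g$ is not a loop of $N_{X+g}$. This gives the first assertion.

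The set $X+g-p-q$ therefore spans, and it is infeasible by local optimality. By Fact 3(d), it has a coloop $z$ that is not a coloop of $X+g$. Since $p$ and $q$ are isolated, $\{p,q,z\}$ is a circuit of $N_{X+g}$. It does not span $g$, so it is also a circuit of $N_X$. ∎

**Proof of Lemma 7.** (a) The cut $D$ contains the cuts of the three classes, so $S\cap D=\Theta$. The dual of $K_D|\Theta$ is $N_S|\Theta$. Hence the subsets of $\Theta$ without coloops are $\emptyset$, $\Theta$, and the unions of two classes. Such a union is a circuit with at least four elements, so it is not thin.

(b) We prove the first assertion for every $X$ as in the Claim. Suppose that $g$ splits $P$ and $Q$ but not $R$. At most one class has size three, so we may assume $Q=\{q_1,q_2\}$. Let $g$ isolate $p\in P$.

In $N_{X+g}$ the set $R$ is a single point, distinct from $p$. By the Claim, it lies in the span of $\{p,q_1\}$ and in the span of $\{p,q_2\}$. These spans therefore coincide and contain $q_1$ and $q_2$. But $q_1,q_2$ span $g$, contradicting the Claim.

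Now let $g$ lie in all three cuts, and name the classes so that $|P|=2$ and $Q=\{q_1,q_2\}$. Swap $g$ in at $P$, obtaining $S'$ and $P'$. By Lemma 6, $P'\cup Q\cup R$ is a line of $S'$ on which $q_1,q_2$ lie in different classes $Q_1,Q_2$. As $S'$ has no class of size one, this line is the theta $P'\cup Q_1\cup Q_2$.

Suppose that $h\in D$ lies in none of the three cuts of $S$, and put $Z=S\setminus\Theta$. By Fact 3(c), $h\in\mathrm{cl}(Z\cup Q)$, while $h\notin\mathrm{cl}(Z)$. Also $h\notin\mathrm{cl}(Z+q_i)$, since otherwise $q_i\in\mathrm{cl}(Z+h)\subseteq\mathrm{cl}(S\setminus Q)$. Hence $q_1\in\mathrm{cl}(Z+q_2+h)$.

The flat $\mathrm{cl}(S'\setminus Q_1)$ contains $Z+q_2$ but not $q_1$, so it misses $h$. Thus $h\in D_{S'}(Q_1)$, and symmetrically $h\in D_{S'}(Q_2)$. Yet $h\notin D_S(P)=D_{S'}(P')$. This contradicts the first assertion for $X=S'$. ∎

**Proof of Lemma 8.** (a) The set $A$ has no coloops, so it is a union of circuits and hence of classes. If $Z\subseteq S$ meets $A$, then crowdedness and the supermodularity of $\nu$ give
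$$|Z\cap A|<4\bigl(\nu(A)-\nu(A\setminus Z)\bigr)\le4\bigl(r^*_S(Z)-r^*_S(Z\setminus A)\bigr).\tag{1}$$
So each class in $A$ has at most three elements.

Let $L$ be a line that meets $A$ and has at least three classes. If $L\not\subseteq A$, then (1) shows that $L\cap A$ is a single class. Then $r_S^*(L\setminus A)=2$, contradicting (1). So $L\subseteq A$, and (1) gives $|L|\le7$. Hence $L$ is a theta.

(b) The element $g$ also isolates an element of $P$. By the Claim, the line through $P$ and $Q$ has a third class. Now apply (a) and Lemma 7(b). ∎

## B Monotonicity of the Surplus

**Proof of Lemma 9.** Let $A\supseteq P$ be crowded, and put $S^\circ=S\setminus P=S'\setminus P'$. By Lemmas 6(c) and 8(a), each class of $S^\circ$ is a class of $S$ or a union of two classes of a theta. At most one of those two has odd size, so their weights add.

Let $Z^\circ$ be a union of classes of $S^\circ$, and let $Z=Z^\circ\cup P$. Then $f_{S^\circ}(Z^\circ)=f_S(Z)+1$. The classes in $Z\cap A$ weigh at most $|Z\cap A|/2$, so (1) gives $f_S(Z\setminus A)>f_S(Z)$. Hence $s(S^\circ)\le s(S)$.

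Next let $Z'$ be an inclusion-maximal maximizer of $f_{S'}$. It contains every class that it spans in $N_{S'}$. Let $Z^\circ$ be the union of the classes of $S^\circ$ that meet $Z'$. Its weight is at least that of $Z'\setminus P'$, and
$$r^*_{S^\circ}(Z^\circ)=r^*_{S'}(Z'\cup P')-1.$$
If $P'\subseteq Z'$, this gives $f_{S^\circ}(Z^\circ)\ge s(S')+1$. Otherwise it gives $f_{S^\circ}(Z^\circ)\ge s(S')$. In both cases $s(S')\le s(S)$.

Assume that equality holds, so that $P'\not\subseteq Z'$. Suppose that a class $C$ with $|C|\ge6$ is split. It is a class of $S^\circ$, and any two of its parts span $P'$ in $N_{S'}$. So $Z'$ contains at most one part. If it contains one, then $C$ outweighs that part. If it contains none, adding $C$ to $Z^\circ$ raises $f_{S^\circ}$ by at least $3-2$. Either way $s(S^\circ)>s(S')$, a contradiction.

Finally, let $B$ be $S'$ without $Z'$ and the coloops. It contains $P'$ and has no coloops. A class of $B$ with at least four elements would consist of classes of $S'$ of total weight at least two. Adding them to $Z'$ would raise its rank in $N_{S'}$ by one, contradicting the choice of $Z'$. So $B$ is thin. ∎

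## C Choosing the Targets

**Proof of Lemma 11.** Let $B$ be a nonempty subset of a state that is crowded in $D$. It is a union of $u$ units. Each lies within a series class of $K_D|B$, and so has size two or three. Let $b$ of them have size three, and let $P\subseteq B$ be an active unit.

No nonempty subset of $B\setminus P$ is thin. We can therefore empty $B\setminus P$ by repeatedly deleting either all coloops or one series class with at least four elements. Every deleted set is a union of units. A deletion of the second kind removes at least two units and lowers $\nu_D$ by one. Thus $\nu_D(B)\le1+(u-1)/2$, and
$$\mathrm{val}_D(B)\le 2u+2-(2u+b)=2-b.$$
Applying this to the core proves the first assertion.

Suppose that the core $B$ properly contains another nonempty crowded set $B'$. Then $0<\mathrm{val}_D(B')<\mathrm{val}_D(B)\le2$. So $\mathrm{val}_D(B')=1$ and $b=0$. But then $|B'|$ is even, and so is $\mathrm{val}_D(B')$, a contradiction. ∎

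**Proof of Lemma 12.** Let the cells be $D_1,\dots,D_m$. Compute the set $I$ of Lemma 4 by matroid intersection. Call $D_i$ *full* if $|I\cap D_i|=k(D_i)+1$. We treat the cells one at a time, with $J=I\setminus D_i$, and write $\Gamma_i$ for the core in $D_i$ of the chosen target.

- If $D_i$ is full, then $\mathrm{ex}_J(D_i)>0$. Scan the states for one as in (C3), and make it the target. If $\Gamma_i\neq\emptyset$, replace $I\cap D_i$ by $r_{D_i}(\Gamma_i)+1$ elements of $\Gamma_i$ that are independent in $M/J$. Otherwise replace it by $\emptyset$.
- If $D_i$ is not full, choose any target. Replace $I\cap D_i$ by a basis of $\Gamma_i$ in $K_{D_i}$.

The set $I$ stays independent throughout.

Let $A$ be a crowded subset of the union of the targets. By Fact 5(b) and Lemma 11, each nonempty $A\cap D_i$ equals $\Gamma_i$. Since $r(A)\ge|I\cap A|$,
$$\mathrm{val}(A)\le\sum_{i:\,A\cap D_i\ne\emptyset}\bigl(3|\Gamma_i|-4|I\cap D_i|\bigr).$$
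By Lemma 11, a full cell contributes at most $-2$ and any other cell at most $2$. By Lemma 4, at most $\mathrm{opt}-\rho$ cells are not full. ∎

## D Maintaining the Cells

We prove Lemma 13 by induction over the steps. The solutions mentioned below have passed item 1, so they are locally optimal and have equal surplus. We often use that $S_\tau\cap D(C)=C$ for $C$ and $\tau$ as in (I3).

### D.1 Moves

**Lemma 14.** *Assume (I1) and (I3). A class $P\subseteq\Delta$ of $S_t$ with $|P|\le3$ is a unit of a current state, and its cut as a unit is $D_{S_t}(P)$. If $A_t$ meets a cell, every tree edge at its current state is a swap at a class in $A_t$.*

*Proof.* A circuit in $S_t$ that meets a unit contains it. So a class inside $\Delta$ is a union of units. Units have size at least two, so $P$ is a single unit. The two cuts agree by Fact 3(a).

Suppose that $A_t$ meets the cell $D$, and consider an edge from the current state $Y$ to $Y-y+g$. By Fact 5(b), $A_t$ contains the active unit $P\ni y$ of (C2). By Lemma 8(a) and the first assertion, $P$ is a class. The set $P-y+g$ is a circuit of $K_{D_{S_t}(P)}$. Hence $g\notin\mathrm{cl}(S_t-y-z)$ for each $z\in P-y$, and $g$ isolates $y$. ∎

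A move clearly preserves (I1) and (I2). For (I3), note that $A_t\subseteq\Delta$ after item 2. By Lemmas 6(c) and 8(a), a swap at $P$ can only merge classes inside $A_t$. So a class that avoids $\Delta$ is simply replaced by its parts, by Lemma 6(d).

These parts have size at least two. Classes of size at least six are not split if the phase continues, by Lemma 9. So only classes of size four or five are split, each into two parts. If $C$ is an unsplit class or a part, then $g\in\mathrm{cl}(S_t\setminus C)$. Comparing ranks shows that the cut of $C$ is unchanged.

The update in item 2 also preserves (I3), since it adds exactly the new classes to $S_t\cap\Delta$.

### D.2 Overlaps with Old Cells

Fix a step $t$ with new classes. From now on, $\Delta$ and the *old* cells are those before the update.

**Lemma 15.** *Let $Q$ be a new class whose cut meets $\Delta$. Then $Q$ is half of a class $C$ of $S_0$ of size four, and the other half $R$ is also new. Suppose that $C$ was split at step $\sigma$, by a swap in the cell $D_1$ that produced the class $P$. Then:*

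- *(a) The set $\Theta=P\cup C$ is a linked theta of $S_{\sigma+1}$. Its cut $D^*$ satisfies $D(C)\subseteq D^*\subseteq D_1\cup D(Q)\cup D(R)$ and $D^*\cap\Delta\subseteq D_1$.*
- *(b) No $A_\tau$ with $\sigma<\tau<t$ meets $D_1$, and the cell and its current state have not changed since the swap. Moreover, $S_t\cap D^*=\Theta\subseteq A_t$.*

*Proof.* Let $g\in D(Q)\cap\Delta$. It entered $\Delta$ at a step $\tau<t$, in the cut of a class of $A_\tau$. Let $C$ be the class of $S_\tau$ containing $Q$. It is not in $A_\tau$, so by Lemma 8(b), $g$ isolates no element of $C$. But $g$ splits $Q$, so $|C|\ge4$.

By (I3), $C$ is a class of $S_0$ of size four or five, and $Q$ is one of its two parts. Since $Q$ is not frozen, $|Q|=2$. The element $g$ divides $C$ into two parts, each containing one element of $Q$ and at least one element of $R=C\setminus Q$. Hence $g\in D(R)$.

Suppose that $R$ was new at an earlier step. At that step $Q$ was a class outside the core, and $g$ isolated its elements, contradicting Lemma 8(b). So $R$ is a class of $S_t$ that avoids $\Delta$. Now Lemma 8(b), applied to $Q$, gives $R\subseteq A_t$. Thus $R$ is new and not frozen, and $|C|=4$. Applying the argument to $R$ as well, we see that every element of $\Delta\cap(D(Q)\cup D(R))$ lies in both cuts.

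(a) By Lemma 6(c), $\Theta$ is a theta of $S_{\sigma+1}$, and $g$ makes it linked. By Lemma 7(b), $D^*$ is the union of $D(Q)$, $D(R)$ and the cut of $P$, and that last cut contains $D(Q)\cap D(R)$. The cut of $P$ lies in $D_1$. Finally, $D(C)\subseteq D^*$ because $S_{\sigma+1}\setminus\Theta\subseteq S_\sigma\setminus C$.

(b) By the present lemma at earlier steps, a cell is enlarged only in steps where the core meets it. The same is true of changes of its state. By (a), moves in other cells do not touch $D^*$.

Let $\tau>\sigma$ be the first step in which $A_\tau$ meets $D_1$, and suppose $\tau<t$. Then $S_\tau\cap D^*=\Theta$, and $A_\tau$ contains the active unit $P$. Fact 5(b) and Lemma 7(a) give $Q\subseteq A_\tau$, although $Q$ is new only at step $t$. So there is no such $\tau$, and $S_t\cap D^*=\Theta$. Since $A_t$ contains $Q$, the same argument gives $\Theta\subseteq A_t$. ∎

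In this situation we say that $C$ is *attached* to $D_1$. By (b), all classes attached to one cell have the same $\sigma$ and $P$.

Suppose instead that the cuts of two new classes share an element outside $\Delta$. By Lemma 8(b), the two classes lie in a linked theta of $A_t$ whose three cuts all contain that element. By Lemma 14, the third class is also new. We call such a theta *new*. By Lemma 7(b) and (I3), every $S_\tau$ with $\tau\le t$ meets its cut exactly in the theta.

Form the intersection graph of the old cells and the cuts of the new classes.

**Lemma 16.** *Each component of this graph contains at most one old cell.*

*Proof.* Otherwise take a shortest sequence $Q_0,\dots,Q_\ell$ of new classes in which consecutive cuts intersect, and $D(Q_0)$ and $D(Q_\ell)$ meet different old cells. By Lemma 15(a), each of the cuts meets at most one old cell. By minimality, consecutive cuts intersect outside $\Delta$, so consecutive classes lie in a new theta.

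Let $C\supseteq Q_0$ and $C'\supseteq Q_\ell$ be the attached classes. They were split by swaps in different cells, and hence at different steps. Say that $C$ was split first, at step $\sigma$.

By Lemma 9, some thin set $B\subseteq S_{\sigma+1}$ contains the class $P$ produced at that step. Apply Fact 5(b) and Lemma 7(a), first to $P\cup C$ and then to the new thetas in order. This shows $Q_\ell\subseteq B$. But then $B$ contains $C'$, which is a class of $S_{\sigma+1}$ of size four. So $B$ is not thin, a contradiction. ∎

### D.3 Building a Cell

Fix a component that contains the cut of a new class, and let $D$ be the union of its members. It is an exposed cut, by Lemma 6(a). Let $D_1$ be its old cell, with current state $Y_1$. If there is none, put $D_1=Y_1=\emptyset$ and regard $\emptyset$ as the only old state.

Let $W=D\setminus D_1$, and let $Z$ be the union of the new classes in the component. Put $Y=Y_1\cup Z=S_t\cap D$. The set $W$ avoids $\Delta$, so $S_\tau\cap W=Z$ for all $\tau\le t$.

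We build the tree of $D$ in two stages.

- Keep the old tree, replacing each old state $Y'$ by $Y'\cup Z$.
- For each $g\in W\setminus Z$, choose a new class $Q$ with $g\in D(Q)$ and an element $y\in Q$ isolated by $g$. Join the leaf $Y_g=Y-y+g$ to $Y$.

This takes polynomial time, gives at most $|D|$ nodes, and preserves (I2). The next lemma gives (I1) and completes the proof of Lemma 13.

**Lemma 17.** *The cut $D$ with this tree is a cell.*

*Proof.* Thinness, crowdedness and cores refer to $D$ unless stated otherwise. We first show:

$(\star)$ *Every nonempty thin $B\subseteq Y$ contains $Z$, and it meets $D_1$ if $D_1\ne\emptyset$.*

If $B$ meets a new class, it contains that class. If $B$ meets $D_1$, it contains the active unit $P$ of Lemma 15. The new classes and $P$ are connected through new thetas and through the thetas $P\cup C$ of attached classes. The cuts of all these thetas lie in $D$. By Fact 5(b) and Lemma 7(a), $B$ contains each theta that it meets. This proves $(\star)$.

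**Units.** The units of an old state remain units, since their cuts lie in $D_1$. In $Y$, we add the new classes as units.

Consider $Y'\cup Z$ with $Y'\ne Y_1$. A new class whose cut avoids $D_1$ is again a unit. The other new classes are halves of attached classes $C$. By (I2) and Lemma 15(b), $Y'$ is equal or adjacent to $S_\tau\cap D_1$ for some $\tau\le\sigma$. Since $S_\tau\cap D(C)=C$, the state $Y'$ has at most one element in $D(C)$.

- If it has none, then $C$ is a unit with cut $D(C)$.
- If it has one, say $h$, then $h$ entered $\Delta$ at a step $\tau'\le\sigma$. At that step $C$ was a class outside $A_{\tau'}$. By Lemma 8(b), $h$ divides $C$ into two pairs. Their cuts with respect to $S_{\tau'}$ lie in $D(C)$ and avoid $h$, so both pairs are units.

Now consider $Y_g$. Put $S'=S_t-y+g$ and $Q'=Q-y+g$. The set $Q'$ is a unit, and so is each unit of $Y$ whose cut avoids $g$. Every remaining unit of $Y$ is a new class that lies with $Q$ in a new theta $\Theta$, whose three cuts all contain $g$. Two such thetas share only $Q$. By Lemma 6, $\Theta\setminus Q$ is a union of classes of $S'$ of size at least two. Their cuts lie in $D_{S_t}(\Theta)\subseteq D$, so we take these classes as units.

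**Active units.** By $(\star)$, the new classes are active in $Y$. A thin subset of $Y_g$ that does not contain $Q'$ lies in $Y\setminus Q$, and so is empty. Hence $Q'$ is active in $Y_g$.

If $D_1\ne\emptyset$, then $(\star)$ also shows that a nonempty thin subset of $Y'\cup Z$ must meet $D_1$. By Fact 5(b), it contains the active units of $Y'$. So these units stay active. This proves (C1) and (C2).

**Condition (C3).** For a subset $B$ of a state, write $B_1=B\cap D_1$ and $B_W=B\cap W$. Submodularity gives
$$\eta(B):=r_D(B)-r_D(B_W)-r_{D_1}(B_1)\ge0,$$
and by definition
$$\mathrm{val}_D(B)=\mathrm{val}_D(B_W)+\mathrm{val}_{D_1}(B_1)-4\eta(B).\tag{2}$$
Lemma 11 for the old cell gives $\mathrm{val}_{D_1}(B_1)\le2$.

Let $J\subseteq E\setminus D$ with $\mathrm{ex}_J(D)>0$. This excess is the sum of $\mathrm{ex}_J(W)$ and the excess of $D_1$ over $J\cup W$, the latter taken with respect to $K_{D_1}$. We distinguish three cases.

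*Case 1: $D_1$ has positive excess over $J\cup W$.* Choose an old state $Y'$ by (C3) for $D_1$, and suppose that the core $B$ of $Y'\cup Z$ is nonempty. Then $B_1$ is nonempty and crowded in $D_1$. By Lemma 11 it is the core of $Y'$ in $D_1$, so it has positive excess over $J\cup W$.

The set $B_W$ avoids an active unit, so $\mathrm{val}_D(B_W)\le0$. As $\mathrm{val}_D(B)>0$, equation (2) forces $\eta(B)=0$. Therefore
$$r(B\cup J)-r(J)\ge r_D(B_W)+r(B_1\cup W\cup J)-r(W\cup J)>r_D(B_W)+r_{D_1}(B_1)=r_D(B).$$

*Case 2: $\mathrm{ex}_J(Z)>0$.* By $(\star)$, the core of $Y$ is empty or contains $Z$. So $Y$ is the required state.

*Case 3: $\mathrm{ex}_J(W)>0=\mathrm{ex}_J(Z)$.* Then some $g\in W$ lies outside $\mathrm{cl}(Z\cup J)$. Suppose that the core $B$ of $Y_g$ is nonempty. It contains the active unit $Q'\ni g$.

If $g$ were a coloop of $K_D|B_W$, then all elements of $Q'$ would be coloops there. This would give
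$$\mathrm{val}_D(B_W)=\mathrm{val}_D(B_W\setminus Q')-|Q'|\le-2,$$
and (2) would give $\mathrm{val}_D(B)\le0$, which is false. So $r_D(B_W)=r_D(B_W-g)$. On the other hand, $B_W-g\subseteq Z$, so $g\notin\mathrm{cl}((B_W-g)\cup J)$. Hence $\mathrm{ex}_J(B)\ge\mathrm{ex}_J(B_W)>0$. ∎
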